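\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tOm}{\tilde{\Omega}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\sgn}{sgn}

\title{Tight Space Bounds for Finding\\ Directed Dense Subgraphs in Randomized Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
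\maketitle

\begin{abstract}
In the directed densest subgraph problem, one seeks vertex sets $S$ and $T$ that maximize the number of edges from $S$ to $T$ divided by $\sqrt{|S||T|}$.

We study this problem when the edges arrive in a uniformly random order. We give a single-pass polynomial-time algorithm that finds a $(1+\eps)$ approximation on $n$-vertex graphs using $\tO(n/\eps^{3/4})$ memory. We also prove that $\tOm(n/\eps^{3/4})$ bits are necessary whenever $n^{-8/7}\le\eps\le 1/10$. This determines the space complexity in that range up to logarithmic factors. Previously, Mitrovi\'c and Pan obtained a $(2+\eps)$ approximation for randomized streams (ICML 2024), and a $(1+\eps)$ approximation with $\tO(n/\eps^3)$ memory for any order (2026). Our algorithm also runs in $O(1)$ rounds of Massively Parallel Computation with $\tO(n/\eps^{3/4})$ memory per machine.
\end{abstract}

\section{Introduction}
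Let $G=(V,E)$ be a directed graph. The density of a pair $S,T\subseteq V$ is the number of edges from $S$ to $T$ divided by $\sqrt{|S||T|}$, and a \emph{directed densest subgraph} is a pair of maximum density. The notion is due to Kannan and Vinay~\cite{KV99}; see~\cite{LMFB23} for its uses in graph mining. Charikar~\cite{Cha00} showed that an optimal pair can be computed in polynomial time. For graphs too large to store, the central question is how much memory a given accuracy requires.

In the streaming setting, the main tool has been uniform sampling. A sample of $\tO(n/\eps^2)$ edges yields a $(1+\eps)$ approximation for undirected graphs~\cite{EHW15,MTVV15}, but the directed algorithm of Esfandiari et al.~\cite{EHW15} samples $\tO(n^{3/2}/\eps^2)$ edges. Bahmani et al.~\cite{BKV12} obtain a $(2+\eps)$ approximation with near-linear memory and $O(\log(n)/\eps)$ passes. Mitrovi\'c and Pan~\cite{MP24} showed that one pass suffices for that ratio if the stream is \emph{randomized}, that is, ordered uniformly at random. For arbitrary orders, Mitrovi\'c et al.~\cite{MPQR25} gave a single-pass $O(\log n)$ approximation. Recently, Mitrovi\'c and Pan~\cite{MP26} reached the ratio $1+\eps$ with $\tO(n/\eps^3)$ memory in one pass and $\tO(n/\eps^2)$ memory in two. To our knowledge, no better semi-streaming bound for this ratio has been published for randomized streams.

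In Massively Parallel Computation (MPC) with near-linear memory, \cite{MP24} gives a $(2+\eps)$ approximation in $O(\sqrt{\log n})$ rounds. The work~\cite{MP26} gives a $(1+\eps)$ approximation in $O(1)$ rounds through a sparsifier with $\tO(n/\eps^2)$ edges.

All of these $(1+\eps)$-approximate algorithms pay at least the factor $1/\eps^2$ that is typical of sampling. For global minimum cut, in contrast, random order allows an exact solution in $\tO(n)$ memory~\cite{DGL25}. This leads us to ask: \emph{what is the true cost of accuracy for directed densest subgraph in randomized streams?}

\subsection{Our contributions}
Our first result shows that the cost is sublinear in $1/\eps$.

\begin{result}[Theorem~\ref{thm:stream} rephrased]
There is a single-pass polynomial-time algorithm that, with high probability over a randomized stream, outputs a $(1+\eps)$-approximate directed densest subgraph using $\tO(n/\eps^{3/4})$ memory.
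\end{result}

Our second result shows that the exponent $3/4$ is optimal.

\begin{result}[Theorem~\ref{thm:lower} rephrased]
For $n^{-8/7}\le\eps\le1/10$, every single-pass algorithm that outputs a $(1+\eps)$-approximate directed densest subgraph with probability at least $2/3$ over a randomized stream uses $\tOm(n/\eps^{3/4})$ bits.
\end{result}

For example, the space complexity at $\eps=1/n$ is $\tilde\Theta(n^{7/4})$. An MPC algorithm can shuffle its own input, so the upper bound carries over to that model with no assumption on the order.

\begin{result}[Theorem~\ref{thm:mpc} rephrased]
A $(1+\eps)$-approximate directed densest subgraph can be found with high probability in $O(1)$ MPC rounds with $\tO(n/\eps^{3/4})$ memory per machine.
\end{result}

The algorithm rests on a structural fact: the near-densest pairs of a directed graph fall into few tight clusters (Section~\ref{sec:count}). As a consequence, a random chunk of the stream with about $k$ relevant edges per vertex overestimates the optimum by a factor of only $1+\tO(1/k)$, whereas the usual union bound gives $1+\tO(1/\sqrt k)$. Adding up dual solutions of the chunks therefore gives a very accurate dual solution for the whole graph. We use that solution to cancel most of the variance of one further sample, and the error drops to $\tO(k^{-4/3})$.

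\section{Preliminaries}
\paragraph{Notation.}
Graphs are unweighted and have no parallel edges. We write $n=|V|$ and $m=|E|\ge1$, and assume that $n$ exceeds a sufficiently large constant. The symbols $\tO$, $\tOm$ and $\tilde\Theta$ hide powers of $\log n$. An event holds \emph{with high probability} (whp) if it fails with probability at most $n^{-c}$, where the constant $c$ can be chosen freely. The letter $C$ denotes a sufficiently large constant.

\paragraph{Directed densest subgraph.}
We view $G$ as a bipartite graph in which an edge $(u,v)$ joins the \emph{left} copy of $u$ to the \emph{right} copy of $v$. A pair $(S,T)$ is then a single vertex set $U$, with left side $S$ and right side $T$. Let $E(U)$ be the set of edges inside $U$, let $e(U)=|E(U)|$, and let $\rho(U)=e(U)/\sqrt{|S||T|}$. The maximum of $\rho$ is denoted by $\rho^*$. Note that $1\le\rho^*\le n$ and $m\le n\rho^*$. A set $U$ is \emph{$(1+\eps)$-approximate} if $\rho(U)\ge\rho^*/(1+\eps)$. For a function $f$ on vertices we write $f(U)=\sum_{v\in U}f(v)$.

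\paragraph{Orientations.}
An \emph{orientation} $\varphi$ splits every edge $e=uv$ into nonnegative shares with $\varphi(e,u)+\varphi(e,v)=1$. We say that $u$ \emph{holds} the share $\varphi(e,u)$. Let $\load(v)$ be the total held by $v$. Let $\out(U)$ be the total that vertices of $U$ hold on edges with exactly one endpoint in $U$. Then
\begin{equation}\label{eq:load}
\load(U)=e(U)+\out(U).
\end{equation}
The following is a standard consequence of the max-flow min-cut theorem; see~\cite{Hak65,Cha00,SW20}.

\begin{lemma}\label{lem:orient}
Let $w$ be a nonnegative function on vertices. There is an orientation with $\load(v)\le w(v)$ for all $v$ if and only if $e(U)\le w(U)$ for all $U$.
\end{lemma}

\paragraph{Semi-streaming.}
The graph is arbitrary, and the algorithm reads its edges once, in a uniformly random order. It knows $V$ and $\eps$, but not $m$. Probabilities are over the order and the algorithm's coins.

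\paragraph{Massively Parallel Computation (MPC).}
The edges are spread arbitrarily over machines that compute in synchronous rounds. In one round, a machine sends and receives at most as much data as it can store. Sorting and prefix sums take $O(1)$ rounds at the memory sizes that we use~\cite{GSZ11}.

\paragraph{Probability tools.}
\begin{theorem}[Bernstein's inequality]\label{thm:bern}
Let $X$ be a sum of independent mean-zero variables, each at most $b$ in absolute value, with total variance at most $v$. For $h\ge1$, we have $|X|\le2(\sqrt{vh}+bh)$ with probability at least $1-2e^{-h}$.
\end{theorem}
By Hoeffding's comparison theorem~\cite{Hoe63}, the bound extends to sampling without replacement. In particular, if $A\subseteq E$ is fixed and $H$ is a uniformly random set of $qm$ edges, it applies to $|A\cap H|/q-|A|$ with $b=1/q$ and $v=|A|/q$.

\section{Counting Near-densest Subgraphs}\label{sec:count}
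A \emph{weighting} $w=(\alpha,\beta)$ gives weight $\alpha>0$ to each left vertex and $\beta>0$ to each right vertex. It is \emph{admissible} if $2\sqrt{\alpha\beta}\ge\rho^*$. In that case, the \emph{deficiency} $\df(U)=w(U)-e(U)$ satisfies
\begin{equation}\label{eq:def}
\df(U)\ge\Big(\sqrt{\alpha|S|}-\sqrt{\beta|T|}\Big)^2\ge0 .
\end{equation}
Fix an admissible weighting and define
\[
\cF(W,\gamma)=\{U:\ W/2<w(U)\le W,\ \df(U)\le\gamma W\}.
\]
We describe each member of this family approximately by a short fingerprint, in the spirit of the container method~\cite{KW82,Sap01}. What makes this possible is that $\alpha$ can be traded against $\beta$. The orientations for two nearby weightings differ noticeably at almost every vertex of a near-densest set, yet they nearly agree on its boundary.

\begin{lemma}\label{lem:classes}
For $\gamma\ge n^{-3}$, the family $\cF(W,\gamma)$ can be partitioned into $\exp\big(O(W\log^3(n)/(\alpha\beta))\big)$ classes so that $w(U\sd U')=O(\sqrt\gamma\,W)$ whenever $U$ and $U'$ are in the same class.
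\end{lemma}
\begin{proof}
For $\gamma>1/4$ one class suffices, so let $\gamma\le1/4$. Fix $\sigma\in[\sqrt\gamma,1/2]$. The weighting $w_\sigma=((1-\sigma)\alpha,\ \beta/(1-\sigma))$ is admissible. Fix orientations $\varphi$ and $\varphi_\sigma$ given by Lemma~\ref{lem:orient} for $w$ and $w_\sigma$. For an edge $e=uv$, put $c(e)=|\varphi(e,u)-\varphi_\sigma(e,u)|\le1$, and let $c(v)=\sum_{e\ni v}c(e)$. Call $v$ \emph{heavy} if $c(v)\ge\sigma w(v)/2$. None of these objects depends on $U$.

\emph{Most vertices agree with their neighbors.}
Let $U\in\cF(W,\gamma)$. By \eqref{eq:def}, $\big|\beta|T|-\alpha|S|\big|\le\sqrt{2\gamma}\,W$. Hence
\[
w_\sigma(U)-e(U)=\df(U)+\sigma(\beta|T|-\alpha|S|)+\frac{\sigma^2}{1-\sigma}\beta|T|\le5\sigma^2W .
\]
Define the slack $t(v)=(w(v)-\load_\varphi(v))+(w_\sigma(v)-\load_{\varphi_\sigma}(v))$; both brackets are nonnegative. Applying \eqref{eq:load} to both orientations gives
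\begin{equation}\label{eq:slack}
t(U)+\out_\varphi(U)+\out_{\varphi_\sigma}(U)\le6\sigma^2W .
\end{equation}
We have $c(v)\ge|\load_\varphi(v)-\load_{\varphi_\sigma}(v)|\ge\sigma w(v)-t(v)$. So the non-heavy vertices of $U$ have total weight at most $12\sigma W$.

By \eqref{eq:slack}, the edges with exactly one endpoint in $U$ have total $c$-value at most $6\sigma^2W$. Call a heavy vertex $v$, inside or outside $U$, \emph{bad} if such edges contribute more than $c(v)/3$ to $c(v)$. The bad vertices have total weight at most $72\sigma W$. For any other heavy vertex $v$, the sum $c(v,U)=\sum_{u\in U}c(uv)$ is at least $2c(v)/3$ if $v\in U$, and at most $c(v)/3$ otherwise.

\emph{One refinement step.}
Suppose that $U'$ is any set with $w(U\sd U')\le168\sigma W$. Form a set $R$ by including each $u\in U\sd U'$ independently with probability $\pi_u=\min\{1,\ Cw(u)\log(n)/(\sigma\alpha\beta)\}$. Then
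\[
\hat c(v)=c(v,U')+\sum_{u\in R\setminus U'}\frac{c(uv)}{\pi_u}-\sum_{u\in R\cap U'}\frac{c(uv)}{\pi_u}
\]
has mean $c(v,U)$. Every edge $uv$ has $w(u)w(v)=\alpha\beta$. Thus, if $v$ is heavy and $\pi_u<1$, then $1/\pi_u\le2c(v)/(C\log n)$. The variance of $\hat c(v)$ is therefore at most $2c(v)^2/(C\log n)$. By Theorem~\ref{thm:bern}, whp $|\hat c(v)-c(v,U)|<c(v)/6$ for all heavy $v$. Also, $\E|R|=O(W\log(n)/(\alpha\beta))$.

By Markov's inequality, some $R$ of size $O(W\log(n)/(\alpha\beta))$ achieves this accuracy. For that $R$, the set $U''=\{v\text{ heavy}:\hat c(v)>c(v)/2\}$ satisfies $w(U\sd U'')\le84\sigma W$. Moreover, $U''$ is determined by $\sigma$, $U'$ and $R$.

\emph{The classes.}
Start from $U'=\emptyset$ and apply this step for $\sigma=1/2,1/4,\dots$ while $\sigma\ge\sqrt\gamma$. The final set differs from $U$ by weight $O(\sqrt\gamma\,W)$, and it is determined by $O(\log n)$ sets $R$. Group the members of $\cF(W,\gamma)$ by their sequence of sets $R$. There are at most $(2n+1)^x$ vertex sets of size at most $x$, which gives the stated number of classes.
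\end{proof}

We will also use three simple facts.

\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item[(i)] If $\gamma<1/4$ and $\cF(W,\gamma)\ne\emptyset$, then $W\ge2\alpha\beta$.
\item[(ii)] If $U,U'\in\cF(W,\gamma)$, then $|E(U)\setminus E(U')|\le w(U\setminus U')+\gamma W$.
\item[(iii)] Let $0<\gamma_0\le1$. Suppose that $|f(U)|\le\gamma W/8$ on $\cF(W,\gamma)$ for every power of two $W$ and every $\gamma\in\{\gamma_0,2\gamma_0,4\gamma_0,\dots\}$ below $2$. Then $|f(U)|\le(\gamma_0w(U)+\df(U))/4$ for all $U\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), a member $U$ has $w(U)/2\le e(U)\le|S||T|\le w(U)^2/(4\alpha\beta)$. For (ii), the left side is at most $e(U\cup U')-e(U')\le w(U\cup U')-w(U')+\gamma W$. For (iii), choose $W$ with $W/2<w(U)\le W$ and the least listed $\gamma$ with $\df(U)\le\gamma W$. Then either $\gamma=\gamma_0$ or $\gamma W<2\df(U)$.
\end{proof}

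\section{$(1+\eps)$ Approximation in a Single Pass}\label{sec:stream}
We may assume that $n^{-4/3}\le\eps\le1/10$, since for smaller $\eps$ the whole graph fits in the claimed memory. Throughout this section we use the parameters
\[
k=\frac{\log^4n}{\eps^{3/4}},\qquad \eta=\frac{\log^2n}{k}.
\]
In the next two lemmas, $w=(\alpha,\beta)$ is an admissible weighting with $1\le\alpha\le\beta\le n^3$. Hence only $O(\log^2n)$ families $\cF(W,\gamma)$ arise in Lemma~\ref{lem:facts}(iii).

\subsection{Two Sampling Lemmas}
We first show that a random chunk of the stream can be oriented with almost no loss.

\begin{lemma}\label{lem:chunk}
Let $H$ be a uniformly random set of $qm$ edges, where $q\alpha\ge k$. Whp, $H$ has an orientation with $\load(v)\le(1+\eta)q\,w(v)$ for all $v$.
\end{lemma}
\begin{proof}
Let $f(U)=|E(U)\cap H|/q-e(U)$. We claim that for each $W$ and each $\gamma\ge\eta$, whp $|f|\le\gamma W/8$ on $\cF(W,\gamma)$. Given the claim, Lemma~\ref{lem:facts}(iii) yields
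\[
|E(U)\cap H|/q\le e(U)+(\eta w(U)+\df(U))/4\le(1+\eta)w(U)
\]
for all $U$, and Lemma~\ref{lem:orient} completes the proof.

If $\gamma\ge1/4$, apply Theorem~\ref{thm:bern} with $h=\Theta(W\log(n)/\alpha)$ to all sets of weight at most $W$. The error is $O(W\sqrt{\log(n)/k})=o(W)$.

Now let $\gamma<1/4$, so that $W\ge2\alpha\beta$. Choose a representative from each class of Lemma~\ref{lem:classes}. A union bound over the representatives needs $h_1=\Theta(W\log^3(n)/(\alpha\beta))$. Since $q\alpha\beta\ge k^2$, we have $h_1/q=O(W\log^3(n)/k^2)$. So whp every representative $U_0$ has $|f(U_0)|=O(W\log^{3/2}(n)/k)$.

Let $U$ be in the class of $U_0$. Then $f(U)-f(U_0)$ is the difference between the sampling errors on $E(U)\setminus E(U_0)$ and on $E(U_0)\setminus E(U)$. By Lemma~\ref{lem:facts}(ii), these sets have $O(\sqrt\gamma\,W)$ edges. As $|U\sd U_0|=O(\sqrt\gamma\,W/\alpha)$, a union bound over all $U$ needs
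\begin{equation}\label{eq:h2}
h_2=h_1+O(\sqrt\gamma\,W\log(n)/\alpha).
\end{equation}
Theorem~\ref{thm:bern} now gives
\[
|f(U)|=O\Big(\frac{\log^{3/2}n}{k}+\sqrt{\frac{\gamma\log n}{k}}\Big)W=O\Big(\frac{\gamma W}{\sqrt{\log n}}\Big),
\]
where the last step uses $\gamma\ge\eta$.
\end{proof}

Given such an orientation, we can use \eqref{eq:load} to estimate $e(U)$: we record the loads exactly and estimate only the small term $\out(U)$. Combining exact vertex counters with sampled edges is familiar from cut sketching~\cite{ACK16}, where the counters are degrees.

\begin{lemma}\label{lem:correct}
Fix an orientation $\varphi$ with $\load(v)\le(1+2\eta)w(v)$ for all $v$. Let $(\xi_e)_{e\in E}$ be independent $0/1$ variables of mean $p$, where $p\alpha\ge k$. Define
\[
\hat e(U)=\frac1p\sum_{e\in E(U)}\xi_e+\sum_{v\in U}\sum_{e\ni v}\varphi(e,v)\Big(1-\frac{\xi_e}p\Big).
\]
Whp, $|\hat e(U)-e(U)|\le(\eps w(U)+\df(U))/4$ for all $U$.
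\end{lemma}
\begin{proof}
Each edge inside $U$ contributes exactly $1$ to $\hat e(U)$. So $\hat e(U)-e(U)$ is the sum of $\varphi(e,v)(1-\xi_e/p)$ over the edges $e$ with exactly one endpoint $v$ in $U$. For $U\in\cF(W,\gamma)$, its variance is at most $\out(U)/p\le(2\eta+\gamma)W/p$ by \eqref{eq:load}.

Let $\eps\le\gamma<2$. Since $\beta\ge k\ge1/\sqrt\gamma$, the count in \eqref{eq:h2} gives $\log|\cF(W,\gamma)|=O(h)$ for $h=\sqrt\gamma\,W\log^3(n)/\alpha$. If the family is nonempty, then $h=\Omega(\log^3n)$; this follows from Lemma~\ref{lem:facts}(i) when $\gamma<1/4$, and from $W\ge\alpha$ otherwise. Our parameters give $h/p\le\gamma^{5/4}W/\log n$ and $2\eta+\gamma=O(\gamma^{3/4})$. By Theorem~\ref{thm:bern}, whp the error on all of $\cF(W,\gamma)$ is
\[
O\Big(\sqrt{\frac{\gamma^{3/4}\cdot\gamma^{5/4}}{\log n}}+\frac{\gamma^{5/4}}{\log n}\Big)W\le\frac{\gamma W}8 .
\]
Apply Lemma~\ref{lem:facts}(iii) with $\gamma_0=\eps$.
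\end{proof}

\subsection{The Single-pass Algorithm}
Let $U^*=(S^*,T^*)$ be optimal, and let $z^*=\sqrt{|S^*|/|T^*|}$. We run everything on both $G$ and its reversal, so we may assume that $z^*\ge1$. For $z\ge1$, let $w_z$ be the weighting $(1/(2z),\,z/2)$. Then $Dw_z$ is admissible for every $D\ge\rho^*$.

Algorithm~\ref{alg} takes three guesses $\tilde m$, $D$ and $Z\ge1$. We call them \emph{correct} if
\[
m\le\tilde m<2m,\qquad \rho^*/4<D\le\rho^*/2,\qquad Z\le z^*<2Z .
\]
The algorithm ignores edges whose head has low degree. This filter is due to~\cite{MP26}; the random order lets us compute it from a short prefix.

\begin{algorithm}[ht]
\caption{Single-pass algorithm for given guesses}\label{alg}
\textbf{Input:} a randomized stream, $\eps$, and guesses $\tilde m,D,Z$
\begin{algorithmic}[1]
\State $a\gets D/(4Z)$, \ $b\gets DZ/2$, \ $p\gets\min\{1,k/a\}$, \ $\mathcal Z\gets\{Z(1+\sqrt\eps)^j:j\ge0\}\cap[Z,2Z]$
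\State $H\gets\emptyset$, and $c_z(v)\gets0$ for all $z\in\mathcal Z$ and all vertices $v$
\State Store the first $\lceil C\tilde m\log(n)/b\rceil$ edges. Let $T_0$ consist of the right vertices incident to at least $C\log n$ of them, or of all right vertices if the stream ends first.
\State Cut the whole stream, including the stored prefix, into chunks of $\lceil p\tilde m\rceil$ consecutive edges. Join a shorter last piece to the preceding chunk, if there is one.
\For{each chunk}
\State $A\gets$ the edges of the chunk with head in $T_0$
\State Draw independent $0/1$ variables $\xi_e$ of mean $p$ for $e\in A$, and add the edges with $\xi_e=1$ to $H$
\For{$z\in\mathcal Z$}
\State $\varphi\gets$ an orientation of $A$ minimizing $\max_v\load(v)/w_z(v)$\label{line:orient}
\State $c_z(v)\gets c_z(v)+\sum_{e\in A,\,e\ni v}\varphi(e,v)(1-\xi_e/p)$ for all $v$
\EndFor
\EndFor
\For{$z\in\mathcal Z$}
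\State Find $U\ne\emptyset$ maximizing $\lambda=\hat e_z(U)/w_z(U)$, where $\hat e_z(U)=|E(U)\cap H|/p+c_z(U)$\label{line:max}
\State Report $(U,\lambda)$ if $\lambda\ge3D/2$
\EndFor
\end{algorithmic}
\end{algorithm}

Line~\ref{line:orient} is a linear program. We round its shares to multiples of $n^{-2}$, which changes each load by at most $1/n$ and keeps the counters at $O(\log n)$ bits. Line~\ref{line:max} reduces to minimum cut computations as in~\cite{Gol84}, because $c_z$ and $w_z$ are sums over vertices. So the running time is polynomial.

\begin{lemma}\label{lem:memory}
If the guesses are correct, then whp $T^*\subseteq T_0$ and Algorithm~\ref{alg} uses $O(nk)$ words.
\end{lemma}
\begin{proof}
The counters take $O(n/\sqrt\eps)$ words. The prefix has $O(n\log n)$ edges, since $\tilde m<2n\rho^*\le16nb$. If the stream ends within the prefix, we are done, so assume it does not.

Under the weighting $\rho^*w_{z^*}$, we have $\df(U^*)=0$ and $\df(U^*\setminus\{v\})\ge0$. So every $v\in T^*$ has degree at least $\rho^*z^*/2\ge2b$, and hence expected prefix degree at least $2C\log n$. A vertex of degree at most $b/8$ has expected prefix degree at most $C\log(n)/4+1$. Thus whp $T^*\subseteq T_0\subseteq T_1$, where $T_1$ is the fixed set of right vertices of degree above $b/8$.

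Let $m_1$ be the number of edges with head in $T_1$. Then $m_1\le\rho^*\sqrt{n|T_1|}\le\rho^*\sqrt{8nm_1/b}$, so $m_1\le8n(\rho^*)^2/b=O(na)$. Each chunk is a uniformly random $O(p+1/m)$ fraction of the edges. Therefore, whp every set $A$, as well as $H$, has $O(nk)$ edges. Only $O(1)$ sets $A$ are buffered at a time.
\end{proof}

\begin{lemma}\label{lem:approx}
Suppose that $\tilde m\ge m$. Whp, every report $(U,\lambda)$ with $\lambda\ge(1-\eps)\rho^*$ has $\rho(U)\ge(1-2\eps)\rho^*$. If the guesses are correct, then whp there is such a report.
\end{lemma}
\begin{proof}
Fix $z\in\mathcal Z$ and let $w=\max\{D,\rho^*\}\,w_z$. This weighting is admissible and has $\beta\ge\alpha\ge a$. Let $G'$ consist of the edges with head in $T_0$, and let $e'$ and $\df'$ refer to $G'$. We claim that whp, for all $U$,
\begin{equation}\label{eq:est}
|\hat e_z(U)-e'(U)|\le(\eps w(U)+\df'(U))/4 .
\end{equation}
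If $p=1$, the estimate is exact. Otherwise $p\alpha\ge k$, and each chunk is a uniformly random set of $qm$ edges of $G$ for some $q\ge p$. Lemma~\ref{lem:chunk} whp applies to all chunks. Since $A$ is a subset of its chunk, its rounded orientation has loads at most $(1+2\eta)q\,w$. The values $q$ sum to $1$, so together these orientations orient $G'$ with loads at most $(1+2\eta)w$. Both $G'$ and this orientation depend only on the stream order. We condition on the order and apply Lemma~\ref{lem:correct} to $G'$, which proves \eqref{eq:est}.

By \eqref{eq:est}, $\hat e_z(U)\le(1+\eps/4)w(U)-\frac34\df'(U)$. If $D>\rho^*$, this gives $\lambda<3D/2$, and nothing is reported. Otherwise $w=\rho^*w_z$, and $\lambda\ge(1-\eps)\rho^*$ forces $\df'(U)\le2\eps w(U)$. Hence $e(U)\ge(1-2\eps)w(U)\ge(1-2\eps)\rho^*\sqrt{|S||T|}$.

Now let the guesses be correct, so that whp $e'(U^*)=e(U^*)$. Choose $z\in\mathcal Z$ with $t=z^*/z\in[1,1+\sqrt\eps]$. Then $w(U^*)=e(U^*)(t+1/t)/2\le(1+\eps/2)e(U^*)$. So $\df'(U^*)\le\eps w(U^*)/2$, and \eqref{eq:est} gives $\lambda\ge(1-\eps)\rho^*\ge3D/2$.
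\end{proof}

\subsection{Removing the Assumption that the Guesses Are Correct}
\begin{theorem}\label{thm:stream}
For every $\eps\in(0,1)$, there is a single-pass polynomial-time algorithm that uses $O(n\eps^{-3/4}\log^7n)$ words and, whp over a randomized stream, outputs a $(1+\eps)$-approximate directed densest subgraph.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg} in parallel for all powers of two $\tilde m\in[1,2n^2]$, $D\in[1/4,n]$ and $Z\in[1,\sqrt n]$. There are $O(\log^3n)$ runs. Abort any run that exceeds the bound of Lemma~\ref{lem:memory}. At the end $m$ is known; among the runs with $\tilde m\ge m$, output the report with the largest $\lambda$. By Lemmas~\ref{lem:memory} and~\ref{lem:approx}, whp its density is at least $(1-2\eps)\rho^*$. Rescaling $\eps$ completes the proof.
\end{proof}

\section{MPC Algorithm}
\begin{theorem}\label{thm:mpc}
There is an MPC algorithm that whp outputs a $(1+\eps)$-approximate directed densest subgraph in $O(1)$ rounds, using $\tO(n/\eps^{3/4})$ memory per machine and $\tO(m+n/\eps^{3/4})$ memory in total.
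\end{theorem}
\begin{proof}
Sort the edges by random keys, and simulate all runs from Theorem~\ref{thm:stream} on this order in parallel. Sorting and prefix sums give $T_0$, the sets $A$, and $H$. Abort a run if some set $A$, or $H$, exceeds the bound of Lemma~\ref{lem:memory}. Otherwise, pack its sets $A$ onto $O(1+m/(nk))$ machines. Chunks are processed independently, so each machine computes its contribution to the $O(n/\sqrt\eps)$ counters locally. Add these contributions by sorting, and send the counters and $H$ to one machine, which computes the reports.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}
\begin{theorem}\label{thm:lower}
Let $n^{-8/7}\le\eps\le1/10$. Suppose that, for every $n$-vertex directed graph, a single-pass algorithm outputs a $(1+\eps)$-approximate directed densest subgraph with probability at least $2/3$ over a randomized stream. Then it uses $\tOm(n/\eps^{3/4})$ bits.
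\end{theorem}

We build a graph with many nearly tied solutions, called \emph{states}. Each state leaves one group of vertices undecided. Deciding that group well requires the signs of inner products between the rows of a random matrix and a random vector; a gadget of this kind underlies the cut sketching lower bound of~\cite{ACK16}. One state is made slightly better than the others. Both that state and the vector stay hidden until the last $1/\log n$ fraction of the stream, so the algorithm must remember a constant fraction of the information in all the matrices.

\subsection{The Construction}
Notation in this section is local. Let $\ell=\lceil\log_2n\rceil$, and let $r$ be the largest odd integer with $r^8\ell^{10}\le1/\eps$. Until the final paragraph of the proof, we assume that $r\ge\ell^5$. Set
\[
\kappa=N=2r^3,\quad g=r\kappa,\quad L=\ell^2,\quad \Delta=\ell\kappa,\quad D=4\ell^4\kappa^2,\quad s=\ell^5\kappa g,
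\]
\[
p=\frac{D}{4s}=\frac{\Delta}{Lg}=\frac1{\ell r},\qquad \Lambda=rLg,\qquad J=\kappa\sqrt g=\Theta(r^5).
\]
Write $A\ll B$ for $A=o(B)$. All asymptotic estimates are uniform over the indices involved. Direct substitution gives
\begin{equation}\label{eq:params}
\kappa\ll\Delta,\qquad g,\,N\Delta\ll D,\qquad NLg\ll s\ll n,\qquad L^2g,\ p\kappa^2,\ \eps Ds\ll J,\qquad \ell J\ll\Lambda .
\end{equation}
The hypothesis $\eps\ge n^{-8/7}$ is what ensures $s\ll n$.

The graph consists of $\lfloor n/(3s)\rfloor$ disjoint \emph{blocks} and isolated vertices. Each block is bipartite, with edges directed from left to right. We describe one block.

\paragraph{Vertices.}
\begin{itemize}
\item The \emph{core} has $s$ left and $s$ right vertices.
\item The \emph{selectors} form left sets $X_1,\dots,X_N$ and right sets $Y_1,\dots,Y_N$, each a copy of $\Z_g\times[L]$.
\item The \emph{payload} has, for $0\le i\le2N$, a left set $K_i$ and right sets $H_i^+,H_i^-$, each a copy of $\Z_g$. It also has, for $-N\le j\le2N$, a right set $F_j=\Z_g\times\{\pm1\}$.
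\end{itemize}
We call the sets named in the last two items \emph{parts}. Split each $K_i$ into $r$ \emph{groups} $K_{i,0},\dots,K_{i,r-1}$ of size $\kappa$, and label the vertices of each group by $[\kappa/2]\times\{\pm1\}$. For each $j$, draw a uniform vector $b_j\in\{\pm1\}^{\Z_g}$. Define
\[
F_j^\pm=\{(u,\pm b_j(u)):u\in\Z_g\},\qquad F_{\le t}=F_t^+\cup\bigcup_{j<t}F_j .
\]

\paragraph{Edges within the payload.}
Join $K_i$ completely to $H_i^+\cup H_i^-$. For each $i$ and $j$, draw a uniform matrix $M^{ij}\in\{\pm1\}^{[\kappa/2]\times\Z_g}$. For the $c$ with $c\equiv j\pmod r$, join $(v,\zeta)\in K_{i,c}$ to $(u,\zeta M^{ij}_{vu})\in F_j$ for all $v,\zeta,u$. Every vertex of $F_j$ then has $\kappa/2$ neighbors in $K_i$. The vertex $(v,\zeta)$ has $g$ neighbors in $F_j$, of which $(g+\zeta\ip{M^{ij}_v,b_j})/2$ lie in $F_j^+$.

Let $\omega$ be the $r$-periodic function with $\omega(0)=0$ and $\omega(u)=g/2-\kappa u$ for $0<u<r$. Its nonzero values over a period are $\pm\kappa/2,\pm3\kappa/2,\dots,\pm(r-2)\kappa/2$. Comparing increments in $t$ shows that the number of neighbors of $(v,\zeta)\in K_{i,c}$ in $F_{\le t}$ is
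\begin{equation}\label{eq:saw}
k_c+\kappa t+\omega(t-c)+\mathbf 1[t\equiv c]\cdot\zeta\ip{M^{it}_v,b_t}/2 ,
\end{equation}
where $k_c=O(\kappa N)$ depends only on $c$. The last term sums to zero over a group.

\paragraph{States.}
For $0\le x,y\le N$ and $i=x+y$, the \emph{state} $U_{x,y}$ consists of
\begin{itemize}
\item the core, $X_1,\dots,X_x$, $Y_1,\dots,Y_y$, and $F_{\le y}$;
\item $K_{i'}$, $H^+_{i'}$ and $H^-_{i'}$ for all $i'<i$;
\item $H_i^+$ and the groups $K_{i,c}$ with $\omega(y-c)>0$.
\end{itemize}
Its \emph{active group} is the group $K_{i,c}$ with $c\equiv y$, which lies outside the state.

The left and right sizes of $U_{x,y}$ are the affine functions
\[
\sigma(x,y)=s+Lgx+g(x+y)+\kappa(r-1)/2,\qquad \tau(x,y)=s+Lgy+2g(x+2y+N+1).
\]
We extend them to $[-N,2N]^2$, where both are $(1+o(1))s$. Let $R(\sigma,\tau)=D\sqrt{\sigma\tau}$. For arguments of this size,
\begin{equation}\label{eq:hess}
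R_\sigma,\,R_\tau=(1+o(1))D/2,\qquad -R_{\sigma\sigma},\,-R_{\tau\tau},\,R_{\sigma\tau}=(1+o(1))p .
\end{equation}
Let $\alpha(x,y)$ and $\beta(x,y)$ be $R_\sigma$ and $R_\tau$ evaluated at $(\sigma(x,y),\tau(x,y))$. Since $pLg=\Delta$,
\begin{equation}\label{eq:slopes}
-\partial_x\alpha,\ \partial_y\alpha,\ \partial_x\beta,\ -\partial_y\beta=(1+o(1))\Delta .
\end{equation}
For a set $U=(S,T)$ in the block, define $\psi(U)=e(U)-R(|S|,|T|)$. We will choose the remaining edges so that all states have nearly the same value of $\psi$.

\paragraph{Two ways of adding edges.}
A \emph{circulant of size $t$} between $\Z_g\times I$ and $\Z_g\times I'$ joins $(u,\cdot)$ to $(u',\cdot)$ whenever $u-u'$ lies in a fixed $t$-element set. As in~\cite{AR94}, Hoeffding's inequality for a random set shows that this set can be chosen with all nontrivial Fourier coefficients $O(\sqrt{t\ell})$. The adjacency matrix then differs from the constant matrix with entries $t/g$ by $O(\sqrt{|I||I'|t\ell})$ in spectral norm. We call $t/g$ the \emph{edge density} of the circulant.

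Next, give every non-core vertex a fixed \emph{pool} of $D$ core vertices on the opposite side. Spread the pools evenly, so that each core vertex lies in $o(D)$ of them. Giving a vertex \emph{core degree} $d$ means joining it to an independent, uniformly random $d$-subset of its pool.

\paragraph{Edges from the payload to the core and selectors.}
We make the number of core and selector neighbors that a payload vertex has in $U_{x,y}$ equal to the following, up to $O(L)$:
\begin{equation}\label{eq:targets}
\begin{aligned}
F_j^\pm&:\ \beta(x,j)-\kappa(x+j)/2\pm\Delta/2, &\qquad K_{i,c}&:\ \alpha(i-y,y)-\kappa y-k_c-g,\\
H_i^+&:\ \beta(x,i-x)-\nu+\Delta/2, &\qquad H_i^-&:\ \beta(x,i-x)-g+\nu-\Delta/2 .
\end{aligned}
\end{equation}
Here $\nu=\frac1r\sum_{0<u<r/2}(\omega(u)-\kappa/2)$.

These targets can be realized. For a right vertex the target depends on the state only through $x$, and for a left vertex only through $y$. Its value at $0$ is $(1+o(1))D/2$; we round it down and use it as the core degree. By \eqref{eq:slopes}, its increments lie in $[\Delta/2,3\Delta]$, and they are the same throughout a part. We realize them by circulants between that part and the sets $X_x$ or $Y_y$, after rounding the partial sums of the increments to multiples of $L$. These circulants have edge density $O(p)$ and do not depend on any random choice.

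\begin{lemma}\label{lem:step}
Let $U'$ be $U_{x-1,y}$ or $U_{x,y-1}$, so that $U'\subseteq U_{x,y}$. Suppose that the payload vertices of $U_{x,y}\setminus U'$ comprise $n_1$ left and $n_2$ right vertices. Then $n_1,n_2\le4g$, and the number of edges of $U_{x,y}$ incident to these vertices is $n_1\alpha(x,y)+n_2\beta(x,y)+O(g\Delta)$.
\end{lemma}
\begin{proof}
Let $i=x+y$, and abbreviate $\alpha=\alpha(x,y)$ and $\beta=\beta(x,y)$. The new payload vertices are $H^-_{i-1}$, $H_i^+$, exactly $r$ groups from $K_{i-1}\cup K_i$, and, in the second case, $F^-_{y-1}$ and $F^+_y$. All but at most two values of $c$ occur exactly once among the groups.

By \eqref{eq:saw} and \eqref{eq:targets}, a vertex in one of these groups has on average $\alpha-g+\omega(y-c)+O(\Delta)$ neighbors in $U_{x,y}$ outside the sets $H^\pm$. Since $\omega$ sums to zero over a period, this accounts for $g(\alpha-g)+O(g\Delta)$ edges. The two new sets $H^\pm$ have $g(2\beta-g)+O(g\Delta)$ edges to the core and selectors. There are exactly $2g^2$ new edges between sets $K$ and $H^\pm$. Finally, each new vertex of $F_{y-1}\cup F_y$ has $\beta-\kappa i/2+O(\Delta)$ core and selector neighbors, and $\kappa i/2+O(\kappa)$ neighbors in the payload of $U'$. Adding these counts proves the lemma.
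\end{proof}

\paragraph{Edges among the core and selectors.}
Let $P(x,y)$ count the edges of $U_{x,y}$ with a payload endpoint. This number does not depend on the random choices. We want the number of other edges in $U_{x,y}$ to be
\[
Q(x,y)=R(\sigma(x,y),\tau(x,y))-2\Lambda-P(x,y).
\]
By Lemma~\ref{lem:step}, $P(x,y)-P(x-1,y)$ equals $g\alpha+2g\beta+O(g\Delta)$ plus the number of edges between $X_x$ and the payload of $U_{x-1,y}$. Changing $y$ by one changes this expression by $O(g\Delta)$. So the mixed second differences of $P$ are $O(g\Delta)\ll p(Lg)^2$. The same lemma shows that the first differences of $P$ are $O(gD)$. By \eqref{eq:hess}, therefore, $Q(0,0)=(1+o(1))Ds$, the first differences of $Q$ are $(1+o(1))LgD/2$, and its mixed differences are $(1+o(1))p(Lg)^2$.

We realize $Q$ up to $O(L^2g)$ as follows.
\begin{itemize}
\item Put $\lfloor Q(0,0)\rfloor$ edges in the core, as a circulant over $\Z_s$ plus a disjoint partial matching.
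\item Round $Q(x,0)-Q(0,0)$ and $Q(0,y)-Q(0,0)$ to multiples of $Lg$. Their increments, divided by $Lg$, are the core degrees in $X_x$ and $Y_y$. These are $(1+o(1))D/2$.
\item Round $Q(x,y)-Q(x,0)-Q(0,y)+Q(0,0)$ to a multiple of $L^2g$. Its mixed difference at $(x,y)$ is the number of edges in a circulant between $X_x$ and $Y_y$. That circulant has edge density $(1+o(1))p$.
\end{itemize}

\paragraph{The planted state.}
Choose $\theta$ uniformly among the triples consisting of a block and indices $0<x^*,y^*<N$. In that block, raise the core degrees in $X_{x^*}\cup Y_{y^*}$ by $r$, and lower those in $X_{x^*+1}\cup Y_{y^*+1}$ by $r$. Then
\begin{equation}\label{eq:planted}
\psi=O(L^2g)\text{ at the planted state},\qquad \psi\in\{-\Lambda,-2\Lambda\}+O(L^2g)\text{ at all other states}.
\end{equation}

\subsection{Near-optimal Solutions of the Construction}
Throughout this subsection, we assume that $|\ip{M_v^{ij},b_j}|\le\ell\sqrt g$ for all rows in all blocks. By Hoeffding's inequality, this holds with probability $1-o(1)$.

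Fix a state $U_{x,y}$ and orient the edges within the payload as follows. For each $i$, let $t=i-x$. A vertex of $K_{i,c}$ holds its edges to $F_{\le t}$ and to $H_i^+$, and its other payload edges are held by their right endpoints. Then, if $\omega(t-c)>0$, it passes load $\omega(t-c)-\kappa/2$ evenly to $H_i^+$. If $\omega(t-c)<0$, it takes load $|\omega(t-c)|-\kappa/2$ evenly from $H_i^-$. Checking the cases $t<y$, $t=y$ and $t>y$ shows that
\begin{equation}\label{eq:closed}
\out(U_{x,y})=0\quad\text{for this orientation.}
\end{equation}
Define the \emph{excess} $\ex(v)$ of a non-core vertex $v$ as its load, plus the number of its pool and circulant edges into $U_{x,y}$, minus $\alpha(x,y)$ or $\beta(x,y)$ according to whether $v$ is left or right. Define its \emph{offset} by
\[
\begin{array}{c|ccccc}
v\in & X_{x'} & Y_{y'} & F_j^\pm & H_i^\pm & K_i\\ \hline
\off(v) & x-x'+\frac12 & y-y'+\frac12 & y-j\pm\frac12 & x+y-i\pm\frac12 & x+y-i
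\end{array}
\]

\begin{lemma}\label{lem:excess}
If $\off(v)\ne0$, then $\ex(v)=(1+o(1))\Delta\off(v)$. A vertex in a non-active group $K_{x+y,c}$ has excess $\frac\kappa2\sgn\omega(y-c)+O(L)$. An active vertex $(v,\zeta)$ has excess $\zeta\ip{M_v^{x+y,y},b_y}/2+O(L)$. In particular, a non-core, non-active vertex lies in $U_{x,y}$ exactly when its excess is positive.
\end{lemma}
\begin{proof}
The loads in $H_i^+$ and $H_i^-$ are $\nu$ and $g-\nu$. The load in $F_j$ is $\kappa(x+j)/2+O(\kappa(1+|j-y|))$. By \eqref{eq:saw}, the load in $K_{i,c}$ is $k_c+\kappa t+g+\frac\kappa2\sgn\omega(t-c)$, where $t=i-x$, plus the inner product term, which is $o(\kappa)$. Adding \eqref{eq:targets}, and using \eqref{eq:slopes} and $\kappa\ll\Delta$, gives all claims about the payload.

For the selectors, \eqref{eq:hess} and \eqref{eq:planted} give
\[
e(U_{x',y})-e(U_{x'-1,y})=(Lg+g)\,\alpha(x',y)+2g\,\beta(x',y)+(1+o(1))Lg\Delta/2 .
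\]
Subtracting the count in Lemma~\ref{lem:step}, the average degree of $X_{x'}$ into $U_{x'-1,y}$ is $\alpha(x',y)+(1+o(1))\Delta/2$. A selector has only $O(pg)\ll\Delta$ neighbors in each payload part, and a state splits only $O(1)$ parts. So the same estimate holds for every vertex of $X_{x'}$. Passing from $U_{x'-1,y}$ to $U_{x,y}$ changes that degree by $o(\Delta)(1+|x-x'|)$. The claim now follows from \eqref{eq:slopes}. The argument for $Y_{y'}$ is the same.
\end{proof}

\begin{lemma}\label{lem:core}
If $U=(S,T)$ lies in one block and $\rho(U)\ge D$, then $|S|,|T|=(1+o(1))s$, and adding the whole core to $U$ does not decrease $\psi(U)$.
\end{lemma}
\begin{proof}
A bipartite graph with maximum degrees $d_1,d_2$ on its two sides has spectral norm at most $\sqrt{d_1d_2}$. So the pool edges have norm $o(D)$. The edges between non-core vertices have maximum degree $O(N\Delta+g)$, and thus also norm $o(D)$. Let $S_0,T_0$ be the core vertices of $S,T$. The spectral bound for the core gives
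\[
e(U)\le(1+o(1))\frac Ds|S_0||T_0|+o(D)\sqrt{|S||T|}.
\]
Hence $|S_0|,|T_0|\ge(1-o(1))s$, and the set $B$ of missing core vertices has size $o(s)$. The same bound gives $e(B)=o(D|B|)$. So adding $B$ brings at least $(1-o(1))D|B|$ edges, while $R$ grows by only $(1+o(1))D|B|/2$.
\end{proof}

The next lemma is the main step. It says that the only useful way to deviate from a state is to add active vertices.

\begin{lemma}\label{lem:rigid}
Let $U$ lie in one block and contain its core. There is a state $U_{x,y}$ of that block, with active group $A$, such that
\[
\psi(U)\le\psi(U_{x,y})+\ex(U\cap A)+O(p\kappa^2).
\]
\end{lemma}
\begin{proof}
Let $X=\bigcup X_{x'}$ and $Y=\bigcup Y_{y'}$. Let $x$ and $y$ be integers nearest to $|U\cap X|/(Lg)$ and $|U\cap Y|/(Lg)$. Put $\delta=\mathbf 1_U-\mathbf 1_{U_{x,y}}$, so that $|\delta(X)|,|\delta(Y)|\le Lg/2$.

Let $B=(U\sd U_{x,y})\setminus A$. Suppose that $B$ has $m_1$ selectors and $m_2$ payload vertices, and set $\Gamma=\sum_{v\in B}|\ex(v)|$. Each offset is shared by $O(Lg)$ selectors and $O(g)$ payload vertices. Since $\Delta/(Lg)=p$ and $\kappa/g=\ell p$, Lemma~\ref{lem:excess} gives
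\begin{equation}\label{eq:gamma}
\Gamma\ge(1-o(1))\frac{\Delta m_1}2,\qquad
\Gamma=\Omega\Big(\kappa\sum_{v\in B}(1+|\off(v)|)\Big),\qquad
\Gamma=\Omega(pm_1^2+\ell pm_2^2).
\end{equation}

We expand $\psi$ around the state. By \eqref{eq:load} and \eqref{eq:closed}, the number of edges within the payload grows by at most $\sum_v\delta(v)\load(v)$. Pool edges contribute linearly, because both sets contain the core. Let $d_1,d_2$ be the changes in the left and right sizes, and let $\Phi=\sum\delta(u)\delta(v)$, summed over all circulant edges $uv$. Using \eqref{eq:hess} and the signs from Lemma~\ref{lem:excess},
\begin{equation}\label{eq:expand}
\psi(U)-\psi(U_{x,y})\le\ex(U\cap A)-\Gamma+\Phi+\frac p2(d_1-d_2)^2+o(p)(d_1^2+d_2^2).
\end{equation}

We first estimate $\Phi$. Edges incident to $A$ contribute at most $\kappa m_1=o(\Gamma)$ in absolute value. For the rest, restrict $\delta$ to $B$ and replace each circulant by its constant matrix. Every circulant between parts has size $O(\kappa)$, so the total error is at most
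\[
O(L\sqrt{\kappa\ell})\Big(\sum_{\text{parts }I}\sqrt{|B\cap I|}\Big)^2
\le O(L\sqrt{\kappa\ell})\cdot O(\ell)\sum_{v\in B}(1+|\off(v)|)=o(\Gamma).
\]
The inequality is Cauchy--Schwarz, using that each offset occurs in $O(1)$ parts. The constant matrices contribute $p\,\delta(X)\delta(Y)+o(p)m_1^2+O(p)m_1m_2$. By \eqref{eq:gamma}, it follows that $\Phi=p\,\delta(X)\delta(Y)+o(\Gamma)$.

Next, $d_1=\delta(X)+O(m_2+\kappa)$ and $d_2=\delta(Y)+O(m_2)$. By \eqref{eq:gamma} and $p=o(1)$, the last two terms of \eqref{eq:expand} total $\frac p2(\delta(X)-\delta(Y))^2+o(\Gamma)+O(p\kappa^2)$. The cross term cancels against $\Phi$. What remains is
\[
\frac p2\big(\delta(X)^2+\delta(Y)^2\big)\le\frac{pLg}4m_1=\frac{\Delta m_1}4\le(1+o(1))\frac\Gamma2 ,
\]
and the term $-\Gamma$ absorbs this together with the $o(\Gamma)$ errors.
\end{proof}

Let $M^*=M^{x^*+y^*,y^*}$ and $b^*=b_{y^*}$ be the matrix and vector of the planted state, and let $\Xi=\sum_v|\ip{M^*_v,b^*}|$. The terms of this sum are independent. So $\E\,\Xi=\Theta(J)$, and the standard deviation of $\Xi$ is $O(\sqrt{\kappa g})\ll J$. For an output $(S,T)$, define $\chi_v=\mathbf 1[(v,+1)\in S]-\mathbf 1[(v,-1)\in S]$ on the active group of the planted state.

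\begin{lemma}\label{lem:decode}
With probability $1-o(1)$ over the graph, every $(1+\eps)$-approximate solution satisfies $\sum_v\chi_v\ip{M_v^*,b^*}\ge(1-o(1))\,\Xi$.
\end{lemma}
\begin{proof}
We may assume that $\Xi=\Theta(J)$. An active vertex has exactly $\alpha(x^*,y^*)$ plus its excess many neighbors in the planted state. Add the better vertex of each pair $(v,\pm1)$ to that state. By concavity of $R$, \eqref{eq:planted} and Lemma~\ref{lem:excess}, the resulting set has $\psi\ge(1-o(1))\Xi/2$. Hence $\rho^*\ge D+(1-o(1))\Xi/(2s)$. Since $\eps Ds\ll J$, every $(1+\eps)$-approximate solution satisfies a density bound of the same form.

By Cauchy--Schwarz, so does its restriction $U$ to some block. By Lemma~\ref{lem:core}, $\psi(U)\ge(1-o(1))\Xi/2$, and this remains true after adding the core. Apply Lemma~\ref{lem:rigid}. If the resulting state were not the planted one, we would get $\psi(U)\le-\Lambda+O(\ell J)<0$. So it is the planted state, and $\psi(U)\le\frac12\sum_v\chi_v\ip{M_v^*,b^*}+o(J)$.
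\end{proof}

\subsection{The Information Argument}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We partition the edges at random, as in~\cite{CCM16}. Each edge independently goes to Bob with probability $1/\ell$, and to Alice otherwise. Both players shuffle their edges, so Alice's edges followed by Bob's form a randomized stream. Alice runs the algorithm and sends its memory $\Pi$ to Bob, who finishes the run.

Distinct values of $\theta$ select distinct matrices. The total number of entries in these matrices is
\[
\mathcal N=\Theta\Big(\frac ns\cdot N^2\kappa g\Big)=\Theta\Big(\frac{nr^6}{\ell^5}\Big)=\tOm\Big(\frac n{\eps^{3/4}}\Big).
\]
Suppose for contradiction that $\Pi$ has $o(\mathcal N)$ bits.

\emph{Alice learns little about $\theta$ and the vectors $b_j$.}
These variables affect the graph only through the core degrees. Let $Z$ be Alice's set of pool edges. At a vertex of core degree $d$, she sees a uniformly random subset of the pool whose size has distribution $\mu_d=\mathrm{Bin}(d,1-1/\ell)$. Since $\mu_d(t)/\mu_{d+1}(t)=\ell(d+1-t)/(d+1)$, we have $\chi^2(\mu_d\|\mu_{d+1})\le\ell/(d+1)$. By the triangle inequality, changing a core degree by $u$ therefore changes her view by squared Hellinger distance $O(u^2\ell/D)$.

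Squared Hellinger distance is subadditive over independent vertices. So planting changes the law of $Z$ by $O(Lgr^2\ell/D)=o(1)$, whatever the value of $\theta$. Likewise, flipping one coordinate of a vector $b_j$ changes it by $O(\Delta^2\ell/D)=o(1)$. Different coordinates, and $\theta$, affect disjoint sets of vertices. We conclude the following.
\begin{enumerate}
\item[(a)] The pair $(\theta,Z)$ is within total variation distance $o(1)$ of an independent pair with the same marginals.
\item[(b)] Given $(\theta,Z)$, the coordinates of $b^*$ are independent, and $\bar b=\E[b^*\mid\theta,Z]$ satisfies $\E\|\bar b\|^2=o(g)$.
\end{enumerate}

\emph{Bob learns little about $M^*$.}
A matrix entry $M_{vu}$ determines one edge at $(v,+1)$ and one at $(v,-1)$. Index the two partition coins by $(v,\pm1,u)$, so that they are independent of the entry. Call the entry \emph{exposed} if either edge goes to Bob; this has probability at most $2/\ell$. Let $W$ consist of $Z$, the partition coins of all non-pool edges, the exposed entries, and the algorithm's coins.

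Given $W$, the unexposed entries are independent uniform signs. They are also independent of $\theta$, the vectors $b_j$, and Bob's edges. This last independence survives conditioning on $\Pi$, because $\Pi$ is a function of $W$, the matrices, and Alice's shuffle. For the same reason, conditioning on $(W,\Pi)$ does not change the law in (b).

For an entry $M_e$, let $\bar M_e=\E[M_e\mid W,\Pi]$. A sign of mean $t$ has entropy at most $1-t^2/2$ bits. Subadditivity of entropy gives
\[
\E\sum_{e\text{ unexposed}}\bar M_e^2\le2\,I(\text{matrices};\Pi\mid W)=o(\mathcal N).
\]
So the average of $\E\bar M_e^2$ over all $\mathcal N$ entries is $o(1)$. By (a), the same holds for the entries of the matrix selected by $\theta$. Thus $\sum_v\E\|\bar M^*_v\|=o(J)$.

\emph{The contradiction.}
By the conditional independence above, and since $|\chi_v|\le1$,
\[
\E\,\chi_v\ip{M_v^*,b^*}=\E\,\chi_v\ip{\bar M_v^*,b^*}
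\le\E|\ip{\bar M_v^*,b^*-\bar b}|+\E|\ip{\bar M_v^*,\bar b}|
\le\E\|\bar M_v^*\|+\E\|\bar b\|.
\]
For the first term we used (b). For the second we used Jensen's inequality and the fact that $M_v^*$ is uniform and independent of $(\theta,Z)$. Summing over $v$ gives $\E\sum_v\chi_v\ip{M_v^*,b^*}=o(J)$.

On the other hand, this sum is always at least $-\Xi$. By Lemma~\ref{lem:decode}, it is at least $(1-o(1))\Xi$ with probability at least $2/3-o(1)$. Since $\Xi$ is concentrated, the expectation of the sum is at least $(1/3-o(1))\E\,\Xi=\Omega(J)$. This is a contradiction.

\emph{The remaining case.}
If no odd $r\ge\ell^5$ is available, then $1/\eps=O(\ell^{50})$, and it suffices to prove an $\Omega(n)$ bound. Let $t=\lfloor n/6\rfloor$. Deciding whether two $t$-subsets of $[4t]$ are disjoint or share exactly one element needs $\Omega(t)$ bits of randomized communication~\cite{Raz92}. Given such sets, the players relabel the universe by a public random permutation. They stream one edge into each of their elements, in random order and from distinct random tails.

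If the sets intersect, then $\rho^*=\sqrt2$. Every pair has density at most $\sqrt{1+1/|T|}$, so in a $1.1$-approximate solution $T$ consists of the common element alone. The stream is a randomized stream conditioned on the two edges into that element lying in different halves. This event has probability at least $1/2$, so the algorithm finds the element with probability at least $1/3$. The players can verify it with $O(\log n)$ bits, and $O(1)$ repetitions solve the disjointness problem.
\end{proof}

\section{Conclusion and Future Work}
We showed that finding a $(1+\eps)$-approximate directed densest subgraph in one pass over a randomized stream takes $\tilde\Theta(n/\eps^{3/4})$ memory for $n^{-8/7}\le\eps\le1/10$. Three questions remain open.
(1) What is the space complexity for $\eps<n^{-8/7}$? Our bounds there are $\tOm(n^{13/7})$ and $\tO(\min\{n/\eps^{3/4},n^2\})$, and they do not match.
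(2) What is the right exponent of $1/\eps$ for undirected graphs in randomized streams? Lemma~\ref{lem:classes} trades the weight of one side against the other, so it does not apply to them.
(3) Can the optimal memory bound be attained with near-linear running time?

\end{document}
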